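\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{propnot}[theorem]{Proposition and notation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definota}[theorem]{Definition and notation}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\CL}{\mathsf{C}_{=}\mathsf{L}}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Nm}{\mathrm N}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ind}{ind}
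\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\subsec}[1]{\subsection*{#1}\addcontentsline{toc}{subsection}{#1}}
\newcommand{\rem}{\medskip\noindent\emph{Remark. }}
\newcommand{\exl}{\medskip\noindent\textbf{Example. }}

\title{Multiplicative dependence without gcds\\ (a parallel approach)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that multiplicative dependence of integers, of elements of a number field, and more generally of commuting rational matrices, is decidable in $\NC^2$. Within the same bound one can compute the rank of the group generated, test an identity with binary exponents, and compute logarithms with respect to independent generators. No integer gcd and no lattice reduction is used. The identity test is elementary, and for rational numbers it lies in $\TC^0$. The other results rely on the recent zero-free half-plane for Dedekind zeta functions.

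\medskip\centerline{\bf R\'esum\'e}\smallskip

La d\'ependance multiplicative de matrices rationnelles qui commutent se d\'ecide dans $\NC^2$. Il en va de m\^eme du calcul du rang, du test d'une identit\'e \`a exposants binaires et du calcul des logarithmes par rapport \`a des g\'en\'erateurs ind\'ependants. Le test d'identit\'e est \'el\'ementaire; les autres r\'esultats reposent sur un demi-plan sans z\'eros pour les fonctions z\^eta de Dedekind.
\end{abstract}

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This article is about the parallel complexity of the equation
\[
A_1^{e_1}\cdots A_m^{e_m}=I,
\]
in which the $A_i$ are nonzero rational numbers, nonzero elements of a number field, or commuting invertible matrices.

Its sequential complexity has been understood for thirty years. For integers one replaces factorization into primes by a coprime base, obtained by repeated gcds \cite[Bach, Driscoll and Shallit, 1993]{BDS}; see also \cite[\S2]{ESY}. The thesis \cite[Ge, 1993]{Ge} finds all multiplicative relations in a number field in polynomial time, by combining coprime bases of ideals with lattice reduction. After the work of Kannan and Lipton \cite{KL} on one matrix and of Cai, Lipton and Zalcstein \cite{CLZ} on two, any number of commuting matrices is handled in \cite[Babai, Beals, Cai, Ivanyos and Luks, 1996]{BBCIL}.

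Neither the integer gcd nor lattice reduction is known to be in $\NC$, so these methods do not give fast parallel algorithms. For a single matrix such an algorithm is due to Arvind and Vijayaraghavan \cite{AV}. For a variable number of generators we know of no earlier one, even for positive integers, and even if one only wants to check a given exponent vector. This last case is what keeps one of the problems of McKenzie and Wagner \cite{MW} open: membership for circuits over sets of natural numbers with gates $\cap$ and $\times$ is $\CL$-hard and lies in $\PP$, and its place in between was not determined.

\medskip
Does one need the common factors of the $A_i$ in order to decide whether they satisfy a relation?

One does not. Identities can be tested in $\NC^2$ (Theorem~\ref{thTest}). The rank, multiplicative dependence, and logarithms with respect to independent generators are also in $\NC^2$ (Theorem~\ref{thMain}). The size and the number of the matrices are both part of the input.

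\medskip
The article is arranged as follows.

\smallskip
Section~\ref{secPrep} reduces the problem to an algebra $\QQ[T]/(f)$ with $f$ squarefree. The polynomial $f$ is never factored.

\smallskip
Section~\ref{secTest} gives the identity test. It examines all the intermediate results of binary powering at once, through their characteristic polynomials modulo small primes. As a consequence the problem of McKenzie and Wagner is in $\NC^2$ (Corollary~\ref{corMW}).

\smallskip
Section~\ref{secDiv} bounds the number of primes $\ell$ for which the group generated contains an unexpected $\ell$-th power.

\smallskip
Section~\ref{secPrimes} shows that $\ell$-th powers are recognized modulo small primes. It contains the only analytic input, a theorem of Cureton and Thorner, which at present is available as a preprint. Sections~\ref{secPrep} to~\ref{secDiv} do not depend on it.

\smallskip
Section~\ref{secMain} proves the main theorem and describes its limits. In particular, we decide in $\NC^2$ whether a relation exists, but to write one down we still need one round of Euclid's algorithm (Proposition~\ref{propRel}).

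\medskip
A word on terminology. A problem is in $\NC^2$ if it is solved by logspace-uniform Boolean circuits of polynomial size, bounded fan-in and depth $O(\log^2 n)$. It is in $\TC^0$ if it is solved by uniform threshold circuits of polynomial size and constant depth. We use the same names for functions. Both classes are closed under a bounded number of compositions, and $\TC^0\subseteq\NC^2$.

Integers are written in binary. A rational number is a pair of integers, \emph{not necessarily coprime}. If $n\geq2$ is the length of the input, an integer is \emph{small} when its absolute value is at most $n^{O(1)}$, and \emph{short} when it has at most $n^{O(1)}$ digits. All implied constants are absolute. An element of a number field $\QQ[T]/(f)$ is treated as its multiplication matrix, so statements on matrices cover number fields.

\section{Commuting matrices and \'etale algebras}\label{secPrep}

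\begin{center}
\fbox{\parbox{.88\textwidth}{\centering
From now on $A_1,\dots,A_m$ are commuting matrices in $\GL_d(\QQ)$.\\
For $e\in\ZZ^m$ we write $A^e=A_1^{e_1}\cdots A_m^{e_m}$, and likewise for other families.}}
\end{center}

The family is \emph{independent} if $A^e=I$ implies $e=0$. Its \emph{rank} is the torsion-free rank of the abelian group that it generates.

\subsec{Standard parallel computations}

\begin{fact}\label{factTools}~
\begin{enumerate}
\item \emph{(\cite{HAB})} The following are in $\TC^0$: the sum and the product of a list of integers; division with remainder; powering modulo a small prime; the reconstruction of an integer from its residues modulo distinct small primes.
\item \emph{(\cite{Ber,BGH,Mul})} Over $\QQ$, and over $\FF_p$ for small $p$, the following are in $\NC^2$: the product of a list of matrices; the characteristic polynomial, rank, inverse and kernel of a matrix; the solution of a linear system; the gcd of two polynomials in one variable.
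\item \emph{(\cite{FT})} For a small prime $p$, a square matrix $Y$ over $\FF_p$ and an integer $e\geq0$, the matrix $Y^e$ can be computed in $\NC^2$.
\end{enumerate}
\end{fact}

We recall the reason for item 3. Let $\chi$ be the characteristic polynomial of $Y$. The map $u\mapsto u^p$ is linear on $\FF_p[T]/(\chi)$, and the powers of its matrix give $T^{p^j}\bmod\chi$, hence $Y^{p^j}$. Writing $e$ in base $p$ expresses $Y^e$ as a product of polynomially many of these matrices.

\subsec{Reduction to an algebra with one generator}

The reduction below is classical in polynomial time, see \cite{BBCIL,LS}. We check that it only takes a bounded number of rounds of linear algebra.

\begin{propnot}\label{propPrep}
One can compute in $\NC^2$
\begin{itemize}
\item a monic squarefree polynomial $f\in\ZZ[T]$, of degree $s\leq d$; we put $E=\QQ[T]/(f)$ and write $\theta$ for the class of $T$,
\item elements $a_1,\dots,a_m$ of $E^\times$, and an integer $\delta\geq2$,
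\item an integer matrix $L$ with $d^2$ rows and $m$ columns,
\end{itemize}
with the following properties.
\begin{enumerate}
\item For $e\in\ZZ^m$, we have $A^e=I$ if and only if $a^e=1$ and $Le=0$.
\item For each $i$, we have $\delta a_i^{\pm1}\in\ZZ[\theta]$, and $|\sigma(a_i^{\pm1})|\leq\delta$ for every homomorphism $\sigma:E\to\CC$.
\end{enumerate}
For $d=1$ the computation is in $\TC^0$. We put $D=\delta^m$.
\end{propnot}

\begin{proof}
Let $\chi_i$ be the characteristic polynomial of $A_i$ and let $g_i=\chi_i/\gcd(\chi_i,\chi_i')$. Consider the conditions
\[
\deg u_i<d\deg g_i,\qquad u_i\equiv T \pmod{g_i},\qquad u_i'\equiv0\pmod{g_i^{\,d-1}}.
\]
They form a rational linear system for the coefficients of $u_i$. Over $\CC$ the two congruences say that $u_i\equiv\alpha \pmod{(T-\alpha)^d}$ for every root $\alpha$ of $g_i$. So the system has exactly one solution, and $S_i=u_i(A_i)$ is the semisimple part of $A_i$.

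The matrix $U_i=S_i^{-1}A_i$ is unipotent, and $\log U_i$ is a sum of fewer than $d$ terms. All these matrices commute, so
\[
A^e=S^e\exp\Big(\sum\nolimits_i e_i\log U_i\Big)
\]
is the multiplicative Jordan decomposition of $A^e$. Take for the $i$-th column of $L$ the entries of $\log U_i$, multiplied by a denominator common to all $i$. Then $A^e=I$ if and only if $S^e=I$ and $Le=0$.

The $S_i$ are simultaneously diagonalizable. If $s$ is the number of distinct $m$-tuples of simultaneous eigenvalues, the algebra they generate has dimension $s$. Two distinct tuples give the same eigenvalue of $C_t=\sum_i t^{i-1}S_i$ for fewer than $m$ values of $t$. Hence for some integer $t$ with $1\leq t\leq md^2$ the algebra $\QQ[C_t]$ has dimension $s$ and contains every $S_i$. We test all these $t$ in parallel and keep the first that works. Let $C$ be a nonzero multiple of $C_t$ with integer entries, and $f$ the monic squarefree part of its characteristic polynomial. Then $f\in\ZZ[T]$, and $\theta\mapsto C$ identifies $E$ with $\QQ[C]$. Let $a_i$ correspond to $S_i$. This gives item 1.

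The coordinates of the $a_i^{\pm1}$ on the basis $1,\theta,\dots,\theta^{s-1}$ are found by solving linear systems. Take for $\delta$ the product of their positive denominators, multiplied by an integer $\geq2$ that exceeds the sum of the absolute values of the entries of each $S_i^{\pm1}$. This gives item 2.

If $d=1$ and $A_i=v_i/w_i$, take $f=T$, $a_i=A_i$, $L=0$ and $\delta=2\prod_i|v_iw_i|$.
\end{proof}

The algebra $E$ is a product of number fields. The \emph{conjugates} of $y\in E$ are the $s$ numbers $\sigma(y)$. Listed in a fixed order they determine $y$, and they are the roots of the characteristic polynomial $\chi_y\in\QQ[T]$ of multiplication by $y$. The element $y$ is integral over $\ZZ$ if and only if $\chi_y\in\ZZ[T]$.

\subsec{Roots of power products}

The bound in the next lemma does not depend on $q$. Both of our algorithms rest on this.

\begin{lemma}\label{lemRoot}
Let $y\in E^\times$ satisfy $y^q=a^r$, where $q\geq1$, $r\in\ZZ^m$, and $|r_i|\leq q$ for all $i$. Then $Dy$ is integral over $\ZZ$ and its conjugates have modulus at most $D^2$.
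\end{lemma}

\begin{proof}
With the sign of $r_i$ in the $i$-th factor, we have
\[
(Dy)^q=\prod\nolimits_i\delta^{\,q-|r_i|}\,(\delta a_i^{\pm1})^{|r_i|}.
\]
This element belongs to $\ZZ[\theta]$, and its conjugates have modulus at most $\delta^{2mq}=D^{2q}$.
\end{proof}

\section{Testing an identity}\label{secTest}

The coordinates of $a^e-1$ may have exponentially many digits. Their size therefore does not prevent them from being divisible by every small prime. We use the small primes in another way: they certify, at each step of binary powering, that the intermediate result has not become large.

\subsec{Tame elements}

\begin{definition}\label{defTame}
An element $y\in E$ is \emph{tame} if
\[
\chi_{Dy}=T^s+c_1T^{s-1}+\dots+c_s\quad\text{with}\quad c_j\in\ZZ,\ \ |c_j|\leq(sD^2)^j .
\]
\end{definition}

\begin{lemma}\label{lemTame}
Put $H=(1+4s^2D^6)^s$.
\begin{enumerate}
\item An element $y$ satisfying the hypothesis of Lemma~\ref{lemRoot} is tame.
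\item If $y$ is tame and $z=y^2a^{\varepsilon}$ with $\varepsilon\in\{0,1\}^m$, then $\chi_{D^3z}$ has integer coefficients of absolute value at most $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{1.} By Lemma~\ref{lemRoot} the $c_j$ are integers and $|c_j|\leq\binom sjD^{2j}\leq (sD^2)^j$.

\smallskip\noindent\emph{2.} The element $Dy$ is integral. If $\xi\in\CC$ and $|\xi|\geq2sD^2$, then
\[
\Big|\sum\nolimits_{j=1}^s c_j\xi^{s-j}\Big|\leq|\xi|^s\sum\nolimits_{j=1}^s2^{-j}<|\xi|^s .
\]
So the conjugates of $Dy$ have modulus less than $2sD^2$. Lemma~\ref{lemRoot} with $q=1$ applies to $a^\varepsilon$. Thus $D^3z=(Dy)^2(Da^\varepsilon)$ is integral, with conjugates of modulus at most $4s^2D^6$.
\end{proof}

\subsec{The test}

\begin{theorem}\label{thTest} \emph{(Identities with binary exponents)}\\
Given $A_1,\dots,A_m$ and $e\in\ZZ^m$, one can decide in $\NC^2$ whether $A^e=I$. For rational numbers, that is for $d=1$, one can decide it in $\TC^0$.
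\end{theorem}

\begin{proof}
By Proposition~\ref{propPrep} it is enough to decide whether $a^e=1$. Exchanging $a_i$ and $a_i^{-1}$ where necessary, we assume $0\leq e_i<2^b$, with $b\geq1$ small. Put
\[
y_k=\prod\nolimits_i a_i^{\lfloor e_i/2^k\rfloor}\qquad(0\leq k\leq b).
\]
Then $y_0=a^e$, $y_b=1$, and $y_k=y_{k+1}^2\,a^{\varepsilon(k)}$ with $\varepsilon(k)\in\{0,1\}^m$.

The integers $H$ and $\delta$ are short. By Chebyshev's estimate there is a small $X$ such that the product $\Pi$ of the primes $p\leq X$ not dividing $\delta$ exceeds $2H$. The multiplication matrices of the $a_i$ on the basis $1,\dots,\theta^{s-1}$ have entries in $\ZZ[1/\delta]$. So by Fact~\ref{factTools} we can compute $\chi_{D^3y_k}\bmod p$, in parallel for all $k<b$ and all $p\mid\Pi$. Let $F_k\in\ZZ[T]$ be the monic polynomial of degree $s$ with these reductions and with coefficients in $(-\Pi/2,\Pi/2]$. Item 2 of Lemma~\ref{lemTame} gives
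\begin{equation}\label{eqStep}
y_{k+1}\text{ is tame}\quad\Longrightarrow\quad F_k=\chi_{D^3y_k}.
\end{equation}

Say that $F_k$ \emph{passes} if, for $1\leq j\leq s$, its coefficient of $T^{s-j}$ is $D^{2j}c_j$ with $c_j\in\ZZ$ and $|c_j|\leq(sD^2)^j$. When $F_k=\chi_{D^3y_k}$, this says exactly that $y_k$ is tame. We accept if and only if every $F_k$ passes and $F_0=(T-D^3)^s$.

\smallskip\noindent\emph{Suppose that $a^e=1$.} Let $r_i$ be the remainder of $e_i$ modulo $2^k$. Then $y_k^{2^k}=a^{e-r}=a^{-r}$, so every $y_k$ is tame by item 1 of Lemma~\ref{lemTame}. By \eqref{eqStep} every $F_k$ equals $\chi_{D^3y_k}$. Hence every $F_k$ passes, $F_0=(T-D^3)^s$, and we accept.

\smallskip\noindent\emph{Suppose that we accept.} The element $y_b=1$ is tame. If $y_{k+1}$ is tame, then $F_k=\chi_{D^3y_k}$ by \eqref{eqStep}, and $y_k$ is tame because $F_k$ passes. By descending induction, $\chi_{D^3y_0}=F_0=(T-D^3)^s$. All conjugates of $y_0$ are therefore $1$, and $y_0=1$.

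\smallskip
The computation consists of a bounded number of rounds of operations from Fact~\ref{factTools}. When $d=1$ we have $s=1$, and only item 1 of that fact is used.
\end{proof}

\subsec{Circuits with intersection and multiplication}

A \emph{$\{\cap,\times\}$-circuit} \cite{MW} is an acyclic circuit whose gates compute sets of natural numbers. An input gate carries a singleton $\{v_i\}$. Any other gate has two inputs $Y,Z$ and computes either $Y\cap Z$ or $\{yz\mid y\in Y,\ z\in Z\}$.

\begin{corollary}\label{corMW}
One can decide in $\NC^2$ whether a given number belongs to the output of a given $\{\cap,\times\}$-circuit. In particular this problem is not $\PP$-complete unless $\PP=\NC^2$.
\end{corollary}

\begin{proof}
Delete the gates from which the output cannot be reached. Let $v(g)$ be the number computed at the gate $g$ in the modified circuit where each $\cap$-gate copies its first input.

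If the two inputs of every $\cap$-gate have the same value $v$, induction shows that each gate $g$ of the original circuit computes $\{v(g)\}$. Otherwise the first offending gate, in a topological order, computes the empty set, and then so does the output.

Now $v(g)=\prod_iv_i^{e_i(g)}$, where $e_i(g)$ is the number of paths from the $i$-th input to $g$ in the modified circuit. Reachability and these path counts are read off the powers of adjacency matrices. We have $v(g)=0$ exactly when $e_i(g)>0$ for some $i$ with $v_i=0$. The remaining comparisons, including that with the given number, are made in parallel by Theorem~\ref{thTest}.
\end{proof}

\section{Divisibility in the group generated}\label{secDiv}

\begin{definota}\label{defW}
Let $\mu$ be the torsion subgroup of $E^\times$. We write the torsion-free group
\[
\Gamma=(E^\times/\mu)\times\ZZ^{d^2}
\]
additively, and view it inside $\Gamma\otimes\QQ$. Let $\varphi:\ZZ^m\to\Gamma$ be given by $\varphi(e)=(a^e\mu,\,Le)$, and let $\gamma_1,\dots,\gamma_m$ be the images of the standard basis. We put
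\[
W=\Ker\varphi,\qquad G=\varphi(\ZZ^m),\qquad G'=\Gamma\cap(G\otimes\QQ).
\]
\end{definota}

By Proposition~\ref{propPrep}, $W$ is the set of $e$ such that $A^e$ has finite order. So $\ZZ^m/W\simeq G$ is free, and its rank is the rank of the family $(A_1,\dots,A_m)$.

\subsec{A counting lemma}

\begin{lemma}\label{lemCount}
Let $P$ be the set of elements of $\Gamma$ of the form $\sum_it_i\gamma_i$ with $t_i\in\QQ$ and $|t_i|\leq1$. Let $\|L\|$ be the sum of the absolute values of the entries of $L$. Then $P$ has at most
\[
\Omega=s^s\,\big(2(1+D^2)^s+1\big)^s\,\big(2\|L\|+1\big)^{d^2}
\]
elements. The integer $\Omega$ is short.
\end{lemma}

\begin{proof}
Let $(y\mu,v)\in P$. Clearing denominators, and raising to a further power to remove an element of $\mu$, we obtain $y^q=a^r$ with $|r_i|\leq q$. By Lemma~\ref{lemRoot}, $\chi_{Dy}$ is a monic polynomial of degree $s$ with integer coefficients of absolute value at most $(1+D^2)^s$. At most $s^s$ elements of $E$ have a given characteristic polynomial. Finally the coordinates of $v$ have absolute value at most $\|L\|$.
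\end{proof}

\subsec{Exceptional primes and the size of a relation}

Bounds of the following kind are classical, see \cite{Mas}. The crude form given here is enough for us.

\begin{proposition}\label{propDiv}~
\begin{enumerate}
\item The index of $G$ in $G'$ is at most $\Omega$. We call its prime divisors \emph{exceptional}. There are at most $\log_2\Omega$ of them.
\item Let $\ell$ be a prime that is not exceptional. If $a^e$ is an $\ell$-th power in $E^\times$ and $Le\equiv0\pmod\ell$, then $e\in W+\ell\ZZ^m$.
\item If $W=\ZZ w$, then $|w_i|\leq\Omega$ for all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{1.} Every class of $G'/G$ contains an element $\sum_it_i\gamma_i$ with $0\leq t_i<1$, and this element is in $P$.

\smallskip\noindent\emph{2.} We have $\varphi(e)=\ell g$ with $g\in\Gamma$. Then $g\in G'$, and its class in $G'/G$ is killed by $\ell$, hence is zero. So $g=\varphi(e')$ and $e-\ell e'\in W$.

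\smallskip\noindent\emph{3.} We may assume $w_i>0$. For $0\leq j<w_i$, let $e^{(j)}$ be the vector obtained by rounding down each coordinate of $jw/w_i$. Since $\varphi(w)=0$, we have $\varphi(e^{(j)})\in P$. The $i$-th coordinate of $e^{(j)}$ is $j$, so these $w_i$ vectors are distinct modulo $\ZZ w$. Their images in $P$ are therefore distinct.
\end{proof}

\section{Power residues modulo small primes}\label{secPrimes}

\subsec{The analytic input}

We use the following theorem of Cureton and Thorner \cite[Theorem 1.1]{CT}, which extends a result of \cite{OAI}. A larger half-plane is obtained by Liu \cite{Liu}.

\begin{theorem}\label{thCT} \emph{(Cureton and Thorner)}\\
For every number field $F$, the Dedekind zeta function $\zeta_F(z)$ has no zero with $\re z>31/32$.
\end{theorem}

Any absolute constant smaller than $1$ would serve in place of $31/32$. Its consequences for the Chebotarev theorem are developed in \cite{FSW}. We derive directly the weak estimate that we need. For a number field $F$ with discriminant $d_F$, put
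\[
\Psi_F(x)=\sum_{\fq}\ \sum_{\substack{j\geq1\\ \Nm\fq^j\leq x}}\Big(1-\frac{\Nm\fq^j}{x}\Big)\log\Nm\fq ,
\]
where $\fq$ runs over the nonzero prime ideals of the ring of integers of $F$.

\begin{lemma}\label{lemPsi}
For $x\geq2$ we have $\Psi_F(x)=x/2+O\big(x^{63/64}(\log|d_F|+[F:\QQ])\big)$.
\end{lemma}

\begin{proof}
Put $R(t)=\log|d_F|+[F:\QQ]\log(|t|+2)$. By \cite[Lemmas 5.4 and 5.6]{LO}, the function $\zeta_F$ has $O(R(t))$ nontrivial zeros $\rho$ with $|\im\rho-t|\leq1$, and for $1/2\leq\re z\leq2$ and $t=\im z$ one has
\[
\frac{\zeta_F'}{\zeta_F}(z)+\frac1{z-1}=\sum_{|\im\rho-t|\leq1}\frac1{z-\rho}+O(R(t)).
\]
If $\re z\geq63/64$, Theorem~\ref{thCT} gives $|z-\rho|\geq1/64$, so the right side is $O(R(t))$. In the formula
\[
\Psi_F(x)=\frac1{2\pi i}\int_{\re z=2}-\frac{\zeta_F'}{\zeta_F}(z)\,\frac{x^z}{z(z+1)}\,dz
\]
we may thus move the line to $\re z=63/64$. The only pole crossed is $z=1$, with residue $x/2$. The new integral is $O\big(x^{63/64}\int_{-\infty}^{\infty}R(t)(1+t^2)^{-1}dt\big)$.
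\end{proof}

\subsec{Recognizing powers}

\begin{definition}\label{defPoint}
Let $\ell$ be a prime. An \emph{$\ell$-point} is a pair $(p,c)$, where $p$ is a prime with $p\equiv1\pmod\ell$ and $p\nmid\delta$, and $c$ is a root of $f$ in $\FF_p$. We write $y\mapsto y(c)$ for the ring homomorphism $\ZZ[1/\delta][\theta]\to\FF_p$ that sends $\theta$ to $c$.
\end{definition}

The $a_i$ are units of $\ZZ[1/\delta][\theta]$, so $a_i(c)\in\FF_p^\times$.

\begin{proposition}\label{propPoint}
There is an absolute integer constant $\kappa$ with the following property. Let $\ell$ be a prime and $e\in\ZZ^m$. If $a^e$ is not an $\ell$-th power in $E^\times$, there is an $\ell$-point $(p,c)$ with $p\leq(n\ell)^\kappa$ such that $a^e(c)$ is not an $\ell$-th power in $\FF_p^\times$.
\end{proposition}

Here $n$ is the length of $(A_1,\dots,A_m)$. The bound does not depend on $e$.

\begin{proof}
There is a field factor $K$ of $E$ in which the image $y$ of $a^e$ is not an $\ell$-th power. Let $F=K(\zeta_\ell)$. The degree $[F:K]$ is prime to $\ell$, so by taking norms we see that $y$ is not an $\ell$-th power in $F$. Thus $F'=F(y^{1/\ell})$ has degree $\ell$ over $F$. Put
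\[
N=[F':\QQ]\leq d\ell^2,\qquad B=\ell\,\delta\,|\disc f|,
\]
and let $\omega$ be the number of prime divisors of $B$, so that $1\leq\omega\leq\log_2B$.

The element $y$ is a unit at the primes not dividing $\delta$. Hence $F'/\QQ$ is unramified outside $B$. Hensel's bound for the different \cite[\S1]{Ser} gives $\log|d_{F'}|\leq N\log B+N\omega\log N$. As $\delta$ and $\disc f$ are short, we obtain
\[
\mathcal L:=\log|d_{F'}|+N\omega\leq(n\ell)^{O(1)}.
\]

Call a prime $\fq$ of $F$ \emph{useful} if its norm is a prime number not dividing $B$. A prime of norm at most $x$ that is not useful lies above a divisor of $B$ or above a prime $p\leq\sqrt x$. Each prime of $F$ contributes at most $\log x$ to $\Psi_F(x)$. So those that are not useful contribute at most $N(\sqrt x+\omega)\log x=O(x^{63/64}\mathcal L)$ in all.

Suppose that all useful primes of norm at most $x$ split completely in $F'$. Each of them lies under $\ell\geq2$ primes of the same norm, so
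\[
\Psi_{F'}(x)\geq2\,\Psi_F(x)-O(x^{63/64}\mathcal L).
\]
Since $|d_F|\leq|d_{F'}|$, Lemma~\ref{lemPsi} applied to both fields gives $x/2=O(x^{63/64}\mathcal L)$, that is, $x=O(\mathcal L^{64})$. For a suitable absolute $\kappa$ this is false at $x=(n\ell)^\kappa$.

There is therefore a useful prime $\fq$, of norm $p\leq(n\ell)^\kappa$, that does not split completely in $F'$. Its residue field is $\FF_p$. The image of $\zeta_\ell$ in it has order $\ell$, because $p\neq\ell$; so $p\equiv1\pmod\ell$. The image $c$ of $\theta$ is a root of $f$, and the image of $y$ is $a^e(c)$. If this were an $\ell$-th power, Hensel's lemma would give $\ell$ roots of $T^\ell-y$ in the completion of $F$ at $\fq$, and $\fq$ would split completely.
\end{proof}

\section{Rank, dependence and logarithms}\label{secMain}

\subsec{The relations modulo a prime}

For $u\in\FF_p^\times$, let $\ind_p(u)\in\ZZ/(p-1)\ZZ$ be its index with respect to the least primitive root.

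\begin{definition}\label{defM}
For a prime $\ell$, let $M_\ell$ be the matrix over $\FF_\ell$ with $m$ columns and with the following rows:
\begin{itemize}
\item the rows of $L$, reduced modulo $\ell$,
\item for each $\ell$-point $(p,c)$ with $p\leq(n\ell)^\kappa$, the row $\big(\ind_p a_1(c),\dots,\ind_p a_m(c)\big)$, reduced modulo $\ell$.
\end{itemize}
\end{definition}

If $\ell$ is small, so are these primes $p$. The roots $c$, the primitive roots and the indices are then found by trying all candidates in parallel. So $M_\ell$ has polynomial size, and it can be computed in $\NC^2$ together with its rank and its kernel.

\begin{proposition}\label{propM}
Let $r$ be the rank of $(A_1,\dots,A_m)$, let $\ell>d+1$ be a prime, and let $W_\ell$ be the image of $W$ in $\FF_\ell^m$.
\begin{enumerate}
\item We have $W_\ell\subseteq\Ker M_\ell$ and $\rk M_\ell\leq r$.
\item We have $\rk M_\ell=r$ if and only if $\Ker M_\ell=W_\ell$.
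\item These equalities hold if $\ell$ is not exceptional.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\ZZ^m/W$ is free of rank $r$, the space $W_\ell$ has dimension $m-r$.

\smallskip\noindent\emph{1} and \emph{2.} Let $e\in W$. Then $Le=0$ and $a^e$ has finite order. This order is prime to $\ell$, because a field of degree at most $d<\ell-1$ contains no primitive $\ell$-th root of unity. For each $\ell$-point $(p,c)$ the element $a^e(c)$ thus has order prime to $\ell$, and its index is divisible by $\ell$. Hence $M_\ell e=0$. The rest follows by comparing dimensions.

\smallskip\noindent\emph{3.} Let $e\in\ZZ^m$ reduce to an element of $\Ker M_\ell$. Then $Le\equiv0\pmod\ell$, and $a^e$ is an $\ell$-th power in $E^\times$ by Proposition~\ref{propPoint}. Item 2 of Proposition~\ref{propDiv} gives $e\in W+\ell\ZZ^m$.
\end{proof}

\exl Take the numbers $12$ and $18$. The prime $3$ is exceptional, since $12\cdot18=6^3$, and $M_3$ has rank at most $1$. For $\ell=5$, the primes $11$ and $31$ give the rows $(0,7)\equiv(0,2)$ and $(19,26)\equiv(4,1)$. So $M_5$ has rank $2$, which proves that the two numbers are independent.

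\subsec{The main theorem}

\begin{theorem}\label{thMain} \emph{(Multiplicative dependence is in $\NC^2$)}\\
Given commuting matrices $A_1,\dots,A_m\in\GL_d(\QQ)$, one can do the following in $\NC^2$.
\begin{enumerate}
\item Compute their rank, and in particular decide whether they are independent.
\item Select a maximal independent subfamily.
\item If they are independent, and $A_{m+1}\in\GL_d(\QQ)$ is also given, decide whether there is $x\in\ZZ^m$ with $A_1^{x_1}\cdots A_m^{x_m}=A_{m+1}$, and compute $x$ if it exists.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{1.} Let $\Lambda$ be the set of the first $4\lceil\log_2\Omega\rceil+2$ primes greater than $d+1$. These primes are small, and at most $\log_2\Omega$ of them are exceptional. By Proposition~\ref{propM} the rank is
\[
r=\max\nolimits_{\ell\in\Lambda}\rk M_\ell .
\]
The family is independent if and only if $r=m$.

Call $\ell\in\Lambda$ \emph{regular} if $\rk M_\ell=r$. We can recognize the regular primes, there are at least $3\lceil\log_2\Omega\rceil+2$ of them, and for each of them we can compute $W_\ell=\Ker M_\ell$.

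\smallskip\noindent\emph{2.} Apply item 1 to all initial segments of the family. Keep $A_i$ when the rank of $(A_1,\dots,A_i)$ exceeds that of $(A_1,\dots,A_{i-1})$.

\smallskip\noindent\emph{3.} If $A_{m+1}$ fails to commute with some $A_i$, there is no solution. Otherwise apply all the preceding constructions to the family $(A_1,\dots,A_{m+1})$. If its rank is $m+1$, there is no solution. So assume that its rank is $m$; then $W$ has rank $1$.

If a solution $x$ exists, the vector $(x,-1)$ belongs to $W$ and is primitive, so it generates $W$. Item 3 of Proposition~\ref{propDiv} then gives $|x_i|\leq\Omega$. Moreover, for each regular $\ell$, the reduction of $(x,-1)$ is the only vector of the line $\Ker M_\ell$ with last coordinate $-1$.

We therefore look for such a vector for each regular $\ell$, and answer no if one of them is missing. The product of the regular primes exceeds $2\Omega$. Chinese remaindering, with residues of least absolute value, thus gives a vector which is the solution if there is one. We check it by Theorem~\ref{thTest}.
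\end{proof}

\rem Theorem~\ref{thCT} is used only for item 3 of Proposition~\ref{propM}. Without it, the answer ``independent'' is still correct whenever it is given, and so is any solution $x$ that is returned.

\subsec{Writing down the relations}

When the family is dependent, the spaces $W_\ell$ give the ratios of the exponents of a relation, but not their common scale. One step is left, which we do not know how to do in $\NC$. It is \emph{rational reconstruction}: given $\Pi>2\Omega^2$ and the residue modulo $\Pi$ of a fraction $u/v$, where $|u|,|v|\leq\Omega$ and $v$ is prime to $\Pi$, find this fraction. It takes one run of the extended Euclidean algorithm on two integers \cite[\S5.10]{GG}.

\begin{proposition}\label{propRel}
A basis of a subgroup of finite index in $\{e\in\ZZ^m\mid A^e=I\}$ can be obtained by an $\NC^2$ computation, followed by one round of independent rational reconstructions, followed by a $\TC^0$ computation.
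\end{proposition}

\begin{proof}
Let $J$ index a maximal independent subfamily. For each $j\notin J$, work with the family indexed by $J\cup\{j\}$. For this family $W=\ZZ w$, with $w_j\neq0$ and $|w_i|\leq\Omega$ for all $i$. The regular primes dividing $w_j$ are those for which the $j$-th coordinate vanishes on $\Ker M_\ell$. There are at most $\log_2\Omega$ of them, and we discard them. The product $\Pi$ of the other regular primes exceeds $2\Omega^2$, and Chinese remaindering gives each $w_i/w_j$ modulo $\Pi$. Rational reconstruction gives these fractions.

Clearing denominators, we obtain a nonzero integer multiple of $w$. A root of unity of degree at most $d$ has order at most $2d^2$, so a further multiplication by $(2d^2)!$ gives a relation. The $m-r$ relations so obtained are linearly independent, since each involves exactly one index outside $J$.
\end{proof}

\subsec{Two limits}

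A smaller depth in Theorem~\ref{thMain} would give a smaller depth for testing the singularity of a matrix. Removing the independence hypothesis from its item 3 would put coprimality of integers in $\NC$. Both statements already hold for $d=1$.

\begin{proposition}\label{propHard}
There are logspace reductions
\begin{enumerate}
\item from singularity of square matrices with entries $0$ and $1$ to multiplicative dependence of positive integers,
\item from solvability of linear systems over $\ZZ$, and in particular from coprimality of two integers, to membership in a finitely generated group of positive rationals.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p_i$ be the $i$-th prime. To an integer vector $v$ with bounded entries associate the rational number $\prod_ip_i^{v_i}$. This turns additive relations into multiplicative ones and conversely. Applying it to the columns of a matrix proves item 1.

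For item 2 it remains to make the coefficients of a system bounded. For each unknown $x_j$ introduce unknowns $x_{j,k}$ with $x_{j,0}=x_j$ and $x_{j,k+1}=2x_{j,k}$. Introduce also unknowns $z_k$ with $z_0=1$ and $z_{k+1}=2z_k$. Expanding the coefficients and the right sides in binary gives an equivalent system all of whose entries lie in $\{0,\pm1,\pm2\}$.
\end{proof}

\section*{Conclusion}
\addcontentsline{toc}{section}{Conclusion}

Several ingredients above have a long history. Detecting powers by residue characters is Adleman's device in the number field sieve \cite{Adl,BLP}. It is also used, with bounds coming from the generalized Riemann hypothesis, to saturate groups of units one prime at a time \cite{BFHP}. Weinberger \cite{Wei} showed, under that hypothesis, that the factors of a polynomial can be counted from its reductions modulo small primes without being found. What Section~\ref{secMain} adds is that no saturation has to be carried out: among polynomially many primes $\ell$ most are not exceptional, and the rank of $M_\ell$ tells which ones may be trusted.

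Likewise, a chain of squarings in which each step involves only short numbers is the principle of the compact representations of Buchmann, Thiel and Williams \cite{BTW}. In Section~\ref{secTest} the point is that a true identity forces the whole chain to be short, and that this can be checked at all steps simultaneously. An earlier example of a coprime base being avoided in $\TC^0$, for sums of radicals, is found in \cite{HBMOW}.

Two questions remain. The first is whether the rational reconstruction in Proposition~\ref{propRel} can be avoided, so that a relation could be written down in $\NC$. The second is whether the problem of McKenzie and Wagner, now placed between $\CL$ and $\NC^2$, belongs to $\CL$.

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{Adl} L.~M.~Adleman. \emph{Factoring numbers using singular integers}. Proc. 23rd ACM STOC (1991), 64--71.

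\bibitem{AV} V.~Arvind, T.~C.~Vijayaraghavan. \emph{The orbit problem is in the GapL hierarchy}. J. Comb. Optim. \textbf{21} (2011), 124--137.

\bibitem{BBCIL} L.~Babai, R.~Beals, J.-Y.~Cai, G.~Ivanyos, E.~M.~Luks. \emph{Multiplicative equations over commuting matrices}. Proc. 7th ACM-SIAM SODA (1996), 498--507.

\bibitem{BDS} E.~Bach, J.~Driscoll, J.~Shallit. \emph{Factor refinement}. J. Algorithms \textbf{15} (1993), 199--222.

\bibitem{Ber} S.~J.~Berkowitz. \emph{On computing the determinant in small parallel time using a small number of processors}. Inform. Process. Lett. \textbf{18} (1984), 147--150.

\bibitem{BFHP} J.-F.~Biasse, C.~Fieker, T.~Hofmann, A.~Page. \emph{Norm relations and computational problems in number fields}. J. London Math. Soc. \textbf{105} (2022), 2373--2414.

\bibitem{BGH} A.~Borodin, J.~von zur Gathen, J.~Hopcroft. \emph{Fast parallel matrix and GCD computations}. Inform. and Control \textbf{52} (1982), 241--256.

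\bibitem{BTW} J.~Buchmann, C.~Thiel, H.~C.~Williams. \emph{Short representation of quadratic integers}. In: Computational Algebra and Number Theory, Kluwer (1995), 159--185.

\bibitem{BLP} J.~P.~Buhler, H.~W.~Lenstra, C.~Pomerance. \emph{Factoring integers with the number field sieve}. Lecture Notes in Math. \textbf{1554} (1993), 50--94.

\bibitem{CLZ} J.-Y.~Cai, R.~J.~Lipton, Y.~Zalcstein. \emph{The complexity of the A B C problem}. SIAM J. Comput. \textbf{29} (2000), 1878--1888.

\bibitem{CT} D.~Cureton, J.~Thorner. \emph{A quasi-Riemann hypothesis for Dedekind zeta functions}. Preprint, Hexagon 2610.00200, version 2 (2026).

\bibitem{ESY} K.~Etessami, A.~Stewart, M.~Yannakakis. \emph{A note on the complexity of comparing succinctly represented integers, with an application to maximum probability parsing}. arXiv:1304.5429 (2013).

\bibitem{FT} F.~E.~Fich, M.~Tompa. \emph{The parallel complexity of exponentiating polynomials over finite fields}. J. ACM \textbf{35} (1988), 651--667.

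\bibitem{FSW} C.~Frei, E.~Sofos, M.~Widmer. \emph{Some applications of the quasi-Riemann hypothesis to class groups and small generators of number fields}. arXiv:2610.18491 (2026).

\bibitem{GG} J.~von zur Gathen, J.~Gerhard. \emph{Modern Computer Algebra}. Third edition, Cambridge University Press (2013).

\bibitem{Ge} G.~Ge. \emph{Algorithms related to multiplicative representations of algebraic numbers}. PhD thesis, U.C. Berkeley (1993).

\bibitem{HAB} W.~Hesse, E.~Allender, D.~A.~M.~Barrington. \emph{Uniform constant-depth threshold circuits for division and iterated multiplication}. J. Comput. System Sci. \textbf{65} (2002), 695--716.

\bibitem{HBMOW} P.~Hunter, P.~Bouyer, N.~Markey, J.~Ouaknine, J.~Worrell. \emph{Computing rational radical sums in uniform $\TC^0$}. Proc. FSTTCS (2010), 308--316.

\bibitem{KL} R.~Kannan, R.~J.~Lipton. \emph{Polynomial-time algorithm for the orbit problem}. J. ACM \textbf{33} (1986), 808--821.

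\bibitem{LO} J.~C.~Lagarias, A.~M.~Odlyzko. \emph{Effective versions of the Chebotarev density theorem}. In: Algebraic Number Fields, Academic Press (1977), 409--464.

\bibitem{LS} H.~W.~Lenstra, A.~Silverberg. \emph{Algorithms for commutative algebras over the rational numbers}. arXiv:1509.08843 (2015).

\bibitem{Liu} B.~Liu. \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}. arXiv:2610.26835 (2026).

\bibitem{Mas} D.~W.~Masser. \emph{Linear relations on algebraic groups}. In: New Advances in Transcendence Theory, Cambridge University Press (1988), 248--262.

\bibitem{MW} P.~McKenzie, K.~W.~Wagner. \emph{The complexity of membership problems for circuits over sets of natural numbers}. Comput. Complexity \textbf{16} (2007), 211--244.

\bibitem{Mul} K.~Mulmuley. \emph{A fast parallel algorithm to compute the rank of a matrix over an arbitrary field}. Combinatorica \textbf{7} (1987), 101--104.

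\bibitem{OAI} OpenAI. \emph{The Quasi-Riemann Hypothesis: a zero-free half-plane $\Re s>7/8$}. Preprint, 30 September 2026.

\bibitem{Ser} J.-P.~Serre. \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}. Publ. Math. IH\'ES \textbf{54} (1981), 123--201.

\bibitem{Wei} P.~J.~Weinberger. \emph{Finding the number of factors of a polynomial}. J. Algorithms \textbf{5} (1984), 180--186.

\end{thebibliography}

\tableofcontents

\end{document}
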